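# A short proof of the Maillet–Malgrange theorem for generalized power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gontsov and Goryuchkina extended Malgrange's Gevrey estimate to formal solutions of algebraic ODEs with complex exponents. We give an elementary proof of their theorem. The key step bounds the truncation of order $N$ at radius $rN^{-1/k}$ by a single induction on finite sums. The convergent and divergent cases are treated together. A small addition removes their hypothesis on the leading terms of the linearized equation.

## 1. Results

A *generalized power series* is a formal sum $f=\sum_{s\in\mathbb C}f_sz^s$, with $f_s\in\mathbb C$, that has only finitely many exponents in each half-plane $\operatorname{Re}s\le t$. Here an *exponent* of $f$ is an $s$ with $f_s\ne0$. These series form a ring with the derivation $\delta=z\,d/dz$. We write $\operatorname{ord}f$ for the least real part of an exponent, with $\operatorname{ord}0=\infty$. The *truncations* $f_{\le t}$ and $f_{<t}$ are the finite sums of the terms with $\operatorname{Re}s\le t$ and $\operatorname{Re}s<t$.

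For a polynomial $F(z,u_0,\dots,u_m)$, put $F[u]=F(z,u,\delta u,\dots,\delta^mu)$. Subscripts on $F$ denote partial derivatives in the $u_j$. We consider a formal solution of $F[\varphi]=0$,
$$
\varphi=\sum_n c_nz^{s_n},\qquad 0\le\operatorname{Re}s_0\le\operatorname{Re}s_1\le\cdots,
$$
written with distinct $s_n$ and nonzero $c_n$. The linearized operator is $\sum_{j=0}^m a_j\delta^j$, where $a_j=F_j[\varphi]$. Assume that $a_m\ne0$, and put
$$
\ell=\min_j\operatorname{ord}a_j,\qquad
p=\max\{j:\operatorname{ord}a_j=\ell\},\qquad
k=\min_{j>p}\frac{\operatorname{ord}a_j-\ell}{j-p}.
$$
Thus $k$ is the least positive slope of the Newton polygon of this operator. There is no positive slope exactly when $p=m$, and then $k=\infty$ and $1/k=0$.

Gontsov and Goryuchkina impose the following hypothesis.

**(H)** There are $\lambda\in\mathbb C$ and $A_0,\dots,A_m\in\mathbb C$, with the $A_j$ not all zero, such that $\operatorname{ord}(z^{-\lambda}a_j-A_j)>0$ for every $j$.

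**Theorem 1.** *Suppose that $F[\varphi]=0$, $a_m\neq0$, and (H) holds. Then there is a constant $C$ such that, for all $N\ge1$,*
$$
|s_n|\le CN\ \text{ whenever }\operatorname{Re}s_n\le N,
\qquad\quad
\sum_{\operatorname{Re}s_n\le N}|c_n|\le C^NN^{N/k}.
\tag{1}
$$
*For every $\Theta>0$ there is $R>0$ such that*
$$
\sum_n\frac{c_n}{\Gamma(1+s_n/k)}\,z^{s_n}
\tag{2}
$$
*converges absolutely and uniformly in the sector $0<|z|\le R$, $|\arg z|\le\Theta$.*

The convergence of (2) is the main theorem of [GG2] (Theorem 2 there).

### Previous work

For ordinary power series, Maillet [Mai] proved that formal solutions are Gevrey. Ramis [R] determined the possible orders for linear equations from the Newton polygon. Malgrange [Mal] obtained the order $1/k$ for nonlinear equations, and Sibuya [S, Appendix 2] refined this to a statement about the exact order.

For complex exponents, Gontsov and Goryuchkina treated $k=\infty$ by majorants in [GG1], and $k<\infty$ in [GG2]. Theirs is the simplest proof of the theorem known to me. After Malgrange's reduction of the equation, the proof in [GG2] has five stages:

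1. Place the exponents in a finitely generated semigroup, extending a result of Grigoriev and Singer [GS].
2. Embed this semigroup in one with $\mathbb Z$-independent generators of positive real part [GG1, Lemma 3].
3. Rewrite the equation for Taylor series in several variables.
4. Construct Banach spaces with Gamma-function weights, and prove product and operator estimates in them.
5. Apply the implicit mapping theorem to a dilated equation, and identify its solution with the given series.

### What is new

The proof below keeps Malgrange's reduction, which is an application of Taylor's formula. From stage 1 it needs only that the exponents lie in a cone. Stages 2–5 are replaced by one chain of inequalities, (10) below. The only outside result used is Stirling's formula, which converts (1) into the convergence of (2).

The idea is that on a truncation of order $N$, the operator $\delta$ costs a factor $O(N)$, while at radius $rN^{-1/k}$, multiplication by $z^k$ gains a factor $r^k/N$. The definition of $k$ says that the gain pays for the cost. Tying the radius to the order of truncation is familiar from summation to the least term; for a related use in Gevrey estimates, see [CC, §4.3].

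The same method gives a stronger statement, which to my knowledge is new.

**Theorem 2.** *Theorem 1 holds without hypothesis (H).*

For $k=\infty$, the arXiv version of [GG1] states convergence under a lexicographic condition on the leading exponents of the $a_j$, which is weaker than (H). Theorem 2 involves only their real parts and covers every $k$.

## 2. Proof of Theorem 1

Put $\kappa=1/k$ and $x_+=\max(x,0)$. By the definition of $k$,
$$
(j-p)_+\le\kappa\,(\operatorname{ord}a_j-\ell)\qquad\text{whenever }a_j\neq0.
\tag{3}
$$
By (H), we have $\operatorname{Re}\lambda=\ell\ge0$, and $P(\xi)=\sum_jA_j\xi^j$ has degree $p$. Dividing $F$ by a constant, assume that $A_p=1$. Fix a real $M\ge\ell+1$ so large that
$$
\kappa(M-\ell)\ge2(m-p),
\tag{4}
$$
$$
|P(\xi)|\ge\tfrac12|\xi|^p\qquad\text{for }|\xi|\ge M.
\tag{5}
$$
This is possible also when $\kappa=0$, since then $p=m$.

### Step 1. Taylor's formula

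Write $\varphi=h+z^M\psi$ with $h=\varphi_{\le M}$, so that $\operatorname{ord}\psi>0$. Put $D=\delta+M$. Since $\delta^j(z^M\psi)=z^MD^j\psi$, Taylor's formula gives
$$
0=F[h]+z^M\sum_jF_j[h]\,D^j\psi
+\sum_{q\ge2}\frac{z^{qM}}{q!}\sum_{j_1,\dots,j_q}F_{j_1\dots j_q}[h]\,D^{j_1}\psi\cdots D^{j_q}\psi .
$$
The values of $F$ and its derivatives at $h$ are finite sums of order $\ge0$. Divide by $z^{M+\lambda}$, isolate $P(D)\psi$, and expand the coefficients in powers of $z$. We obtain
$$
P(D)\psi=Q(\psi),\qquad Q(v)=\sum b\,z^\alpha\,D^{j_1}v\cdots D^{j_q}v,
\tag{6}
$$
where $Q$ is a finite sum of monomials with $b\in\mathbb C\setminus\{0\}$ and $q\ge0$. We claim that each monomial satisfies
$$
\operatorname{Re}\alpha>0,\qquad d:=(j_1-p)_++\dots+(j_q-p)_+\le\kappa\operatorname{Re}\alpha .
\tag{7}
$$

* If $q\ge2$, then $\operatorname{Re}\alpha\ge(q-1)M-\ell\ge q(M-\ell)/2$ and $d\le q(m-p)$. Now use (4).
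* If $q=1$, then $\alpha$ is an exponent of $z^{-\lambda}F_j[h]-A_j$, where $j=j_1$. When $\operatorname{Re}\alpha\ge M-\ell$, use (4) again. Otherwise $\alpha$ is an exponent of $z^{-\lambda}a_j-A_j$, because $\operatorname{ord}(a_j-F_j[h])>M$. Then (7) follows from (H) and (3).
* If $q=0$, then $d=0$. These monomials are the terms of $-z^{-M-\lambda}F[h]$. This series has positive order because everything else in (6) does.

Since every $\alpha$ has positive real part, the terms of $\psi$ with $\operatorname{Re}s\ge t$ affect $Q(\psi)$ only in orders greater than $t$. Hence
$$
P(D)\psi_{\le t}=\bigl(Q(\psi_{<t})\bigr)_{\le t}.
\tag{8}
$$
In Steps 2 and 3 we use induction on $t$, which runs in increasing order through the real parts of the exponents of $\psi$. For the first such $t$ we have $\psi_{<t}=0$.

### Step 2. The exponents lie in a cone

Choose $K\ge1$ so that the finitely many $\alpha$ lie in the cone
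$$
\mathcal K=\{s:|s|\le K\operatorname{Re}s\}.
$$
This cone is closed under addition. So if it contains the exponents of $\psi_{<t}$, it contains those of $P(D)\psi_{\le t}$, by (8). These are exactly the exponents of $\psi_{\le t}$, since $P(D)z^s=P(s+M)z^s$ and $P(s+M)\neq0$ by (5). By induction, all exponents of $\psi$ lie in $\mathcal K$. With $B=K+M$, we conclude that for $N\ge1$,
$$
1\le|s+M|\le BN\quad\text{for every exponent $s$ of }\psi_{\le N}.
\tag{9}
$$

### Step 3. The estimate

Choose $0<r<1$ so small that
$$
\sum|b|\,B^d\,r^{\operatorname{Re}\alpha}\le\tfrac12,
$$
where the sum runs over the monomials of $Q$. Now fix $N\ge1$. For finite sums $f$, put
$$
\|f\|=\sum_s|f_s|\,\rho^{\operatorname{Re}s},\qquad\text{where }\rho=rN^{-\kappa}.
$$
This norm satisfies $\|fg\|\le\|f\|\,\|g\|$, and truncation does not increase it.

Let $t\le N$, and suppose that $\|D^p\psi_{<t}\|\le1$. By (9), we have $\|D^j\psi_{<t}\|\le(BN)^{(j-p)_+}$ for all $j$. Using (5), (8) and (7), we get
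$$
\tfrac12\|D^p\psi_{\le t}\|
\le\|P(D)\psi_{\le t}\|
\le\|Q(\psi_{<t})\|
\le\sum|b|\,B^d\,r^{\operatorname{Re}\alpha}\,N^{\,d-\kappa\operatorname{Re}\alpha}
\le\tfrac12 .
\tag{10}
$$
By induction, $\|D^p\psi_{\le N}\|\le1$. Since $\rho<1$ and $|s+M|\ge1$, it follows that
$$
\sum_{\operatorname{Re}s\le N}|\psi_s|\le\rho^{-N}=r^{-N}N^{\kappa N}.
\tag{11}
$$
The numbers $B$ and $r$ do not depend on $N$, and $\varphi=h+z^M\psi$ with $h$ a fixed finite sum. So (9) and (11) give (1).

### Step 4. Stirling's formula

Let $N\ge2$ be an integer, and consider the $n$ with $N-1<\operatorname{Re}s_n\le N$. For these, $N-1<|s_n|\le CN$. Stirling's formula gives
$$
\log|\Gamma(1+w)|=\operatorname{Re}w\,\log|w|+O(|w|)\qquad(w\to\infty,\ \operatorname{Re}w\ge0).
$$
Hence $|\Gamma(1+\kappa s_n)|=N^{\kappa N}e^{O(N)}$ uniformly in these $n$. This is trivially true for $\kappa=0$ as well. For $0<|z|\le1$ and $|\arg z|\le\Theta$, we also have
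$$
|z^{s_n}|=|z|^{\operatorname{Re}s_n}e^{-\operatorname{Im}s_n\arg z}\le|z|^{N-1}e^{C\Theta N}.
$$
By (1), there is therefore a constant $C_1\ge1$, independent of $N$ and $z$, such that
$$
\sum_{N-1<\operatorname{Re}s_n\le N}\left|\frac{c_nz^{s_n}}{\Gamma(1+\kappa s_n)}\right|\le C_1^N|z|^{N-1}.
$$
These blocks contain all but finitely many terms of (2). Thus (2) converges absolutely and uniformly in the sector of radius $R=1/(2C_1)$. ∎

## 3. Proof of Theorem 2

Among the exponents of $a_p$ with real part $\ell$, let $\lambda$ be the one with least imaginary part. Divide $F$ by the coefficient of $z^\lambda$ in $a_p$, and define
$$
A_j=(z^{-\lambda}a_j)_{\le0}.
$$
Then $\operatorname{ord}(z^{-\lambda}a_j-A_j)>0$ as in (H), but the $A_j$ are now finite sums with purely imaginary exponents. We have $A_j=0$ for $j>p$, and all exponents of $A_p-1$ have positive imaginary part. Write
$$
P(\xi)=\sum_{j\le p}A_j\xi^j=\sum_{\omega\in\Omega}z^{i\omega}P_\omega(\xi),
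$$
where $\Omega\subset\mathbb R$ is finite, $0\in\Omega$, and the $P_\omega\in\mathbb C[\xi]$ are nonzero. The operator $P(D)$ means $\sum_jA_jD^j$.

Replace the norm of Step 3 by
$$
\|f\|=\sum_s|f_s|\,\rho^{\operatorname{Re}s}e^{-\theta\operatorname{Im}s}.
$$
It is again submultiplicative and not increased by truncation. On sums with purely imaginary exponents, it does not depend on $\rho$. First fix $\theta\ge0$ so large that $\|A_p-1\|\le\frac14$. Then fix $M\ge\ell+1$ satisfying (4) and, in place of (5),
$$
\sum_{j<p}\|A_j\|\le\frac M4,\qquad P_\omega(\xi)\ne0\quad\text{for }|\xi|\ge M,\ \omega\in\Omega .
$$

Step 1 is unchanged, because $P(D)$ still commutes with truncations. Steps 2 and 3 used (5) only through the following two properties of a finite sum $f$ of positive order. We check that both still hold.

**(a)** *If the exponents of $P(D)f$ lie in $\mathcal K$, then so do those of $f$.*

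Suppose that $f$ has an exponent $s\notin\mathcal K$. Then $s$ is not real. If $\operatorname{Im}s>0$, we may take $s$ to be the highest exponent of $f$ on its vertical line. Let $\omega=\max\Omega\ge0$. The coefficient of $z^{s+i\omega}$ in $P(D)f$ is $P_\omega(s+M)f_s\ne0$, yet $s+i\omega\notin\mathcal K$. This is a contradiction. If $\operatorname{Im}s<0$, use the lowest exponent on the line and $\omega=\min\Omega\le0$.

**(b)** *We have $\|P(D)f\|\ge\frac12\|D^pf\|$.*

Indeed, $\|D^jf\|\le M^{-1}\|D^pf\|$ for $j<p$, so
$$
\|P(D)f-D^pf\|\le\Bigl(\|A_p-1\|+\frac1M\sum_{j<p}\|A_j\|\Bigr)\|D^pf\|\le\tfrac12\|D^pf\|.
$$

Steps 2 and 3 therefore apply, with $|b|e^{-\theta\operatorname{Im}\alpha}$ in place of $|b|$ in the choice of $r$ and in (10). The exponents of $\psi_{\le N}$ satisfy $|\operatorname{Im}s|\le KN$, so the bound in (11) acquires only a factor $e^{\theta KN}$. This proves (1), and Step 4 uses nothing else. ∎

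Theorem 2 gives Maillet's theorem for complex exponents with no nondegeneracy assumption.

**Corollary.** *If $\varphi$ satisfies any nonzero algebraic ODE, then the conclusions of Theorem 1 hold for some $k\in(0,\infty]$.*

*Proof.* Choose a nonzero polynomial $F$ of least total degree with $F[\varphi]=0$. It cannot depend on $z$ alone. Let $u_m$ be the last variable occurring in it. Then $F_m$ is a nonzero polynomial of smaller degree, so $F_m[\varphi]\ne0$. Apply Theorem 2. ∎

**Example.** Let $\varphi=\cos\log z+\sum_{n\ge1}(n-1)!\,z^n$, where $\cos\log z=(z^i+z^{-i})/2$. Put
$$
w=1-z+z^2,\qquad U=(1-z)u_0-z^2u_2-z,\qquad V=wu_1-zu_0-zu_2+z^2-z .
$$
Then $U[\varphi]=w\cos\log z$ and $V[\varphi]=-w\sin\log z$, so $F=U^2+V^2-w^2$ satisfies $F[\varphi]=0$. The coefficient $a_1=-2w^2\sin\log z$ has the two leading exponents $\pm i$, so (H) fails for this equation. Since $\operatorname{ord}a_1=0$ and $\operatorname{ord}a_2=1$, Theorem 2 applies with $k=1$, which gives the exact Gevrey order of $\varphi$.
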